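\documentclass[amsmath,amssymb,showkeys,floatfix,prd,11pt]{revtex4}
\def\pslash{p\!\!\!\slash }
\def\uslash{u\!\!\!\slash }
\def\vslash{v\!\!\!\slash }

\begin{document}

\title{Doubly heavy spin$-3/2$ baryons in a dense medium:\\ a lower bound on the mass and new sum rules for the self-energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\Xi^*_{QQ'}$ and $\Omega^*_{QQ'}$ baryons in cold nuclear matter. Existing QCD sum rules give the $\Xi^*_{QQ'}$ states scalar and vector self-energies of opposite signs, each about $20\%$ of the mass. We show that those sum rules fix only the sum of the two, because the current has a second in-medium coupling to the baryon. We then derive, in nonrelativistic QCD, an inequality for the correlation function that holds at every density. It bounds the in-medium mass of the lowest doubly heavy state from below by the sum of the heavy quark masses, and it is violated by the published masses in the $bb$ channel. Finally, we obtain closed-form sum rules that separate the self-energies through the velocity dependence of the pole. At leading order in $\alpha_s$ and $1/m_Q$ the results do not depend on the heavy flavors. At saturation density we find $\Sigma_S=0.05^{+0.11}_{-0.06}$~GeV and $\Sigma_v=0.025^{+0.03}_{-0.02}$~GeV for $\Xi^*_{QQ'}$, to be compared with the earlier $-2.3$~GeV and $+2.4$~GeV for $\Xi^*_{bb}$. The self-energies of $\Omega^*_{QQ'}$ are a few MeV.
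\end{abstract}
\keywords{Doubly Heavy Baryons, Nuclear Matter, In-medium Sum Rules, Heavy Quark Symmetry}

\maketitle

\section{Introduction}

The response of a hadron to nuclear matter carries information on its interaction with nucleons and on the condensates of quantum chromodynamics (QCD) at finite density \cite{Cohen,Hosaka}. Doubly heavy baryons are simple probes of this kind, since they have only one light valence quark. Their existence was established by the observation of $\Xi_{cc}^{++}$ \cite{LHCb}, and their vacuum spectrum is known from lattice QCD \cite{Brown}.

Their in-medium properties have been calculated with QCD sum rules. For the spin$-3/2$ states, Er and Azizi \cite{ErAzizi} found that the masses of $\Xi^*_{cc}$, $\Xi^*_{bc}$ and $\Xi^*_{bb}$ fall by $17\%$, $21\%$ and $23\%$ at saturation density, while the vector self-energies reach $18\%$, $19\%$ and $24\%$ of the vacuum masses. For spin $1/2$, Wang \cite{Wang} obtained mass shifts of $-1.11$~GeV for $\Xi_{cc}$ and $-3.37$~GeV for $\Xi_{bb}$. In Ref.~\cite{AziziEr} the mass of $\Xi_{bb}$ falls to $77\%$ of its vacuum value at saturation and to $24\%$ at $1.4$ times that density. We know of no later sum rule calculation for these states. All of these shifts grow with the heavy quark mass. This is hard to reconcile with heavy quark-diquark symmetry \cite{SavageWise}, or with the quark-meson coupling model, in which the potential of a hadron is set by its number of light quarks \cite{Tsushima}.

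In this study we identify the origin of the large shifts, bound the in-medium mass without using quark-hadron duality, and calculate the self-energies anew. Several ingredients come from earlier work. Parity projection was introduced in Ref.~\cite{Jido} and applied to nuclear matter in Ref.~\cite{Ohtani}. Static-quark sum rules in vacuum go back to Refs.~\cite{Shuryak,Neubert}. Heavy-light mesons in matter were treated in Refs.~\cite{Hilger,Suzuki}, and Ref.~\cite{Suzuki} found that a weaker chiral condensate raises their mass. The idea behind our bound is the one that makes a polaron heavier than its bare particle \cite{LLP,Spohn}; its counterpart for heavy hadrons in vacuum is the sum rule of Voloshin \cite{Voloshin}. The new results are the degeneracy of the existing sum rules, Eq.~(\ref{degen}), the finite-density inequality, Eqs.~(\ref{ineq}) and (\ref{bound}), and the separate sum rules for the two self-energies, Eq.~(\ref{final}).

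Section II contains the derivations. In section III we compare the published masses with the bound and evaluate the new sum rules. Section IV is devoted to a discussion of the results and their limits. The spectral densities and condensate matrix elements are collected in the appendix.

\section{Formalism}

We start from the correlation function and current of Ref.~\cite{ErAzizi},
\begin{eqnarray}
\Pi_{\mu\nu}(p)&=&i\int d^4x\, e^{ip\cdot x}\langle\psi_0|\mathcal{T}[J_\mu(x)\bar J_\nu(0)]|\psi_0\rangle,\\
J_\mu&=&\frac{\epsilon_{abc}}{\sqrt3}\Big\{[q^{aT}C\gamma_\mu Q^b]Q'^c+[q^{aT}C\gamma_\mu Q'^b]Q^c+[Q^{aT}C\gamma_\mu Q'^b]q^c\Big\}.\label{current}
\end{eqnarray}
Here $q$ is $u$ or $d$ for $\Xi^*_{QQ'}$ and $s$ for $\Omega^*_{QQ'}$. The state $|\psi_0\rangle$ is uniform, unpolarized matter of density $\rho_N$ and four-velocity $u$. We write $m$ for the vacuum mass of the baryon and $M=m_Q+m_{Q'}$. As usual \cite{Cohen}, the self-energies are defined by the pole condition
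\begin{equation}\label{pole}
p^{*2}=m^{*2},\qquad p^*=p-\Sigma_v u,\qquad m^*=m+\Sigma_S .
\end{equation}
The energy of the baryon at rest is $E=m^*+\Sigma_v$, and its shift is $U=\Sigma_S+\Sigma_v$.

We take the baryon to move along $z$ and select helicity $3/2$. A vector-spinor of this helicity vanishes on contraction with $p^\mu$, $u^\mu$ or $\gamma^\mu$. The selection therefore removes spin$-1/2$ states and isolates the structures $g_{\mu\nu}$, $g_{\mu\nu}\pslash$ and $g_{\mu\nu}\uslash$ used in Ref.~\cite{ErAzizi}.

We first consider the physical side. The matrix $\uslash$ preserves both helicity and parity, so the coupling of the current to the baryon contains two constants,
\begin{equation}\label{coupling}
\langle\psi_0|J_\mu(0)|B(p^*)\rangle=\lambda\,(1+\kappa\uslash)\,u_\mu(p^*).
\end{equation}
The constant $\kappa$ is real by time reversal and vanishes in vacuum. No symmetry makes it vanish in matter, but Refs.~\cite{ErAzizi,Wang,AziziEr} omit it. With $p_0^*=p^*\cdot u$ and $\uslash\pslash^*\uslash=2p_0^*\uslash-\pslash^*$, the numerator of the pole term is $\lambda^2$ times
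\begin{equation}
(1+\kappa\uslash)(\pslash^*+m^*)(1+\kappa\uslash)
=(1-\kappa^2)\pslash^*+2\kappa(m^*+\kappa p_0^*)\uslash+(1+\kappa^2)m^*+2\kappa p_0^* .
\end{equation}
For a baryon at rest, $p_0^*=m^*$. The numerator then becomes $\tilde\lambda^2(\pslash-\tilde\Sigma_v\uslash+\tilde m)$, where
\begin{equation}\label{degen}
\tilde m=m^*\,\frac{1+\kappa}{1-\kappa},\qquad
\tilde\Sigma_v=\Sigma_v-\frac{2\kappa m^*}{1-\kappa},\qquad
\tilde\lambda^2=\lambda^2(1-\kappa^2).
\end{equation}
These relations give $\tilde m+\tilde\Sigma_v=m^*+\Sigma_v=E$. The denominator is $p^2-\mu^2$ with $\mu^2=m^{*2}-\Sigma_v^2+2p_0\Sigma_v$, and at $p_0=E$ this is $\mu^2=E^2$ for either set of parameters.

Thus the three coefficient functions, and their derivatives with respect to the Borel parameter, determine only $\tilde m$, $\tilde\Sigma_v$ and $\tilde\lambda$. Any $m^*>0$ fits them equally well, with $\kappa=(\tilde m-m^*)/(\tilde m+m^*)$. Setting $\kappa=0$ adds about $2\kappa m$ to the scalar self-energy and subtracts the same amount from the vector one. For a heavy baryon even a small $\kappa$ has a large effect.

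The position of the pole does not involve $\kappa$. Put $p=\omega v$, with $v^2=1$ and $\gamma=v\cdot u$. Equation (\ref{pole}) gives
\begin{equation}
\omega(\gamma)=\gamma\Sigma_v+\sqrt{m^{*2}+(\gamma^2-1)\Sigma_v^2}.
\end{equation}
Hence $\omega(1)=E$ and $\omega'(1)=\Sigma_v+\Sigma_v^2/m^*$. To first order in the density,
\begin{equation}\label{defs}
U=\omega(1)-m,\qquad \Sigma_v=\omega'(1),\qquad \Sigma_S=U-\Sigma_v .
\end{equation}

Before calculating $\omega(\gamma)$ we bound $m^*$. In the sector with two heavy quarks, the Hamiltonian of nonrelativistic QCD (NRQCD), through fourth order in the heavy quark velocities, has the form \cite{Lepage}
\begin{equation}\label{H}
H=H_{\rm light}+\sum_{i=Q,Q'}\Big[m_i+\frac{\boldsymbol\pi_i^2}{2m_i}-\frac{(\boldsymbol\pi_i^2)^2}{8m_i^3}\Big]+W .
\end{equation}
The $\boldsymbol\pi_i$ are covariant momenta, and $H_{\rm light}$ describes the light quarks and gluons without approximation. The operator $W$ contains the Coulomb, chromomagnetic, Darwin, spin-orbit and contact terms, and is at most linear in the $\boldsymbol\pi_i$. A cutoff is understood, and the $m_i$ are the masses at that cutoff. We measure energies from that of $|\psi_0\rangle$.

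Let $\mathcal O(x)$ be a baryon operator with both heavy fields at $x$ and no derivatives on them. In a box of volume $\mathcal V$, define
\begin{equation}
|\phi_k\rangle=\mathcal V^{-1/2}\int d^3x\,e^{ikz}\,\mathcal O^\dagger(\mathbf x)|\psi_0\rangle,\qquad
X=\frac{m_Qz_Q+m_{Q'}z_{Q'}}{M}.
\end{equation}
Both heavy quarks are created at the same point, so $|\phi_k\rangle=e^{ikX}|\phi_0\rangle$. The correlation function at momentum $k$ is therefore
\begin{equation}
\Pi(p_0,k)=\langle\phi_k|\frac1{H-p_0}|\phi_k\rangle=\langle\phi_0|\frac1{H(k)-p_0}|\phi_0\rangle ,
\end{equation}
where $H(k)=e^{-ikX}He^{ikX}$ is obtained by the replacement $\pi_{iz}\to\pi_{iz}+m_ik/M$. The last form defines $\Pi$ for continuous $k$ and corresponds to twisted boundary conditions for the heavy quarks. Expanding,
\begin{equation}
H(k)=H+kV+\frac{k^2}{2}K+O(k^3),\qquad
K=\frac1M-\sum_i\frac{\boldsymbol\pi_i^2+2\pi_{iz}^2}{2m_iM^2}\le\frac1M ,
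\end{equation}
with $V$ Hermitian. The operator $W$ contributes only to $V$.

For $p_0$ below the spectrum, $R=(H-p_0)^{-1}$ is a positive operator. At $k=0$ we have $\partial_k^2\Pi=\langle\phi_0|2RVRVR-RKR|\phi_0\rangle$ and $\partial_{p_0}\Pi=\langle\phi_0|R^2|\phi_0\rangle$. Consequently
\begin{equation}\label{ineq}
\mathcal D\Pi\equiv\Big(\frac{\partial^2}{\partial k^2}+\frac1M\frac{\partial}{\partial p_0}\Big)\Pi\Big|_{k=0}
=2\big\|R^{1/2}VR\phi_0\big\|^2+\langle\phi_0|R\Big(\frac1M-K\Big)R|\phi_0\rangle\ \ge\ 0 .
\end{equation}
This holds at any density, and neither an operator product expansion (OPE) nor duality has been used.

Now write $\Pi=Z(k)/[E(k)-p_0]+\Pi_c$, with $E(k)=\Sigma_v+\sqrt{m^{*2}+k^2}$ from Eq.~(\ref{pole}). Since $E'(0)=0$ and $E''(0)=1/m^*$, Eq.~(\ref{ineq}) becomes
\begin{equation}\label{dineq}
\frac1{m^*}-\frac1M\le d\,\frac{Z''(0)}{Z(0)}+d^2\,\frac{\mathcal D\Pi_c}{Z(0)},\qquad d=E-p_0 .
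\end{equation}
Suppose that the baryon is the lowest state of the sector, so that we can let $d\to0$. The last term vanishes in this limit if $\mathcal D\Pi_c$ is less singular than a double pole, as it is in a finite box or with a gapped continuum. We obtain
\begin{equation}\label{bound}
m^*\ge m_Q+m_{Q'},\qquad\text{that is,}\qquad \Sigma_S\ge-(m-M),\quad \Sigma_v\le E-M .
\end{equation}

The bound applies directly to the spin$-1/2$ ground state. It applies to the spin$-3/2$ state when the terms that depend on the heavy spins are dropped, since the two states are then degenerate. With these terms present, Eq.~(\ref{dineq}) still holds, but $d$ must exceed the hyperfine splitting $\delta$, which is about $35$~MeV for $bb$ in vacuum \cite{Brown}. We can estimate the effect. In a pole-plus-continuum description the residues vary on the scale $k\sim M$, so the right-hand side is $O(\delta/M^2)$ and the bound is relaxed by $O(\delta)$.

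We now turn to the QCD side, and work in the rest frame of $v$. In the Dirac representation, label the upper and lower spin-up components of a spinor by $1$ and $3$. For the polarization of helicity $+1$, a bilinear $a^TC\gamma_\mu b$ is proportional to $a_1b_1-a_3b_3$. The color-contracted product of three quark fields is symmetric under their permutations. The lower components of the heavy fields contribute to the correlation function only at order $1/m_Q$. Dropping them, the helicity$-3/2$ part of Eq.~(\ref{current}) is
\begin{equation}\label{Jstatic}
(J_1,J_3)\propto\epsilon_{abc}Q_1^aQ_1'^b\,(3q_1^c,\;q_3^c),\qquad\text{or}\qquad J\propto\epsilon_{abc}Q_1^aQ_1'^b\,(2+\vslash)q^c .
\end{equation}
The parity projection $(1+\vslash)/2$ selects $\mathcal O=\epsilon_{abc}Q_1^aQ_1'^bq_1^c$.

The Borel transform in the residual energy $\varepsilon=\omega-M$ is the correlation function of $\mathcal O$ at Euclidean time $\tau$ and zero spatial momentum in this frame. A heavy quark propagates as $(m_i/2\pi\tau)^{3/2}e^{-m_i\mathbf x^2/2\tau}$, so it stays within $\mathbf x^2\sim\tau/m_i$ of the line $x\propto v$. In the fixed point gauge the gluon field does not act on it along this line. Terms linear in $\mathbf x$ average to zero, and the remaining interactions with the soft field are $O(1/m_Q)$. Using $\epsilon_{abc}\epsilon_{abc'}=2\delta_{cc'}$ and integrating over $\mathbf x$, we find
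\begin{equation}\label{fact}
C(\tau,\gamma)=D(\tau)\,L(\tau,\gamma)\,[1+O(1/m_Q)],\qquad
L=4\sum_c\langle\psi_0|q_1^c(-i\tau v)\,q_1^{c\dagger}(0)|\psi_0\rangle .
\end{equation}
For a free pair, $D(\tau)\propto(m_Qm_{Q'}/M\tau)^{3/2}$. In the opposite limit of a compact Coulomb-bound diquark \cite{SavageWise}, $D$ is a single exponential, which is absorbed by reading $M$ as the diquark mass. We cover both cases by taking $D\propto\tau^{-\nu}$, with $\nu=3/2$ or $\nu=0$. The normalization of $D$ will cancel.

The free part of $L$ is $12\int\frac{d^3l}{(2\pi)^3}\frac{E_l+m_q}{2E_l}e^{-E_l\tau}$, with $E_l^2=\mathbf l^2+m_q^2$. The condensate part follows from $q(-i\tau v)=e^{-\tau\, iv\cdot D}q(0)$ and from the replacement $q_1^\dagger q_1\to\frac14\bar q(1+\vslash)q$, valid in unpolarized matter. To first order in $m_q$ in the free part,
\begin{equation}\label{L}
L=\frac{6}{\pi^2\tau^3}+\frac{3m_q}{\pi^2\tau^2}-\sum_{n\ge0}\frac{(-\tau)^n}{n!}\,a_n,\qquad
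a_n=\langle\bar q(1+\vslash)(iv\cdot D)^nq\rangle_{\rho_N}.
\end{equation}
In vacuum this is the known static-light result, to which the gluon condensate does not contribute at this order \cite{Neubert}. We keep $n\le2$, which means dimension five, and write $a_n=a_n^0+\rho_Nb_n(\gamma)$. The appendix gives
\begin{eqnarray}
a_0^0&=&\langle\bar qq\rangle_0,\qquad a_1^0=\tfrac14m_q\langle\bar qq\rangle_0,\qquad a_2^0=-\tfrac18m_0^2\langle\bar qq\rangle_0,\nonumber\\
b_0&=&s_q+\gamma n_q,\qquad
b_1=m_q\big(\tfrac14s_q+\gamma n_q\big)+\tfrac13(4\gamma^2-1)\theta_2,\nonumber\\
b_2&=&-\tfrac18g_S-\tfrac1{12}\gamma g_V+\tfrac13(4\gamma^2-1)\xi+(2\gamma^3-\gamma)\theta_3 .\label{b}
\end{eqnarray}
Here $s_q$, $n_q$, $g_S$ and $g_V$ are the one-nucleon matrix elements of $\bar qq$, $q^\dagger q$, $\bar qg_s\sigma Gq$ and $q^\dagger g_s\sigma Gq$. The quantities $\theta_2$, $\theta_3$ and $\xi$ are those of the traceless parts of $q^\dagger iD_0q$, $q^\dagger(iD_0)^2q$ and $\bar q(iD_0)^2q$.

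We model the spectrum by a pole and a continuum that starts at $\varepsilon_c$. Let $P_a=1-\Gamma(a,\tau\varepsilon_c)/\Gamma(a)$. After continuum subtraction, the zeroth and first moments of the spectral density, multiplied by $\tau^\nu$, are
\begin{eqnarray}
S_0&=&\frac{6P_{\nu+3}}{\pi^2\tau^3}+\frac{3m_qP_{\nu+2}}{\pi^2\tau^2}-\sum_n\frac{(-\tau)^n}{n!}a_nP_{\nu-n},\nonumber\\
\tau S_1&=&\frac{6(\nu+3)P_{\nu+4}}{\pi^2\tau^3}+\frac{3(\nu+2)m_qP_{\nu+3}}{\pi^2\tau^2}-\sum_n\frac{(-\tau)^n}{n!}(\nu-n)a_nP_{\nu-n+1},\label{S}
\end{eqnarray}
and the pole lies at $\omega(\gamma)=M+S_1/S_0$. From now on $S_0$ and $\Lambda=S_1/S_0$ denote vacuum values. Expanding to first order in $\rho_N$ at fixed $\varepsilon_c$ gives
\begin{equation}\label{w}
\omega(\gamma)-m=\frac{\rho_N}{\rho_N^{sat}}\sum_nw_nb_n(\gamma),\qquad
w_n=\frac{\rho_N^{sat}}{S_0}\frac{(-\tau)^n}{n!}\Big[\Lambda P_{\nu-n}-\frac{\nu-n}{\tau}P_{\nu-n+1}\Big].
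\end{equation}
Equations (\ref{defs}) and (\ref{b}) now yield the sum rules for the self-energies:
\begin{eqnarray}
\Sigma_S&=&\frac{\rho_N}{\rho_N^{sat}}\Big[w_0s_q+w_1\Big(\frac{m_qs_q}{4}-\frac53\theta_2\Big)-w_2\Big(\frac{g_S}{8}+\frac53\xi+4\theta_3\Big)\Big],\nonumber\\
\Sigma_v&=&\frac{\rho_N}{\rho_N^{sat}}\Big[w_0n_q+w_1\Big(m_qn_q+\frac83\theta_2\Big)+w_2\Big(\frac83\xi+5\theta_3-\frac{g_V}{12}\Big)\Big].\label{final}
\end{eqnarray}
The coupling of $\mathcal O$ to the baryon at rest, $\lambda_+=\lambda(1+\kappa)$, obeys $\lambda_+^2e^{-(E-M)\tau}\propto S_0(\rho_N)$. Its relative change is
\begin{equation}\label{res}
\frac{\Delta\lambda_+}{\lambda_+}=\frac{\tau U}{2}-\frac{\rho_N}{2S_0}\sum_n\frac{(-\tau)^n}{n!}b_n(1)P_{\nu-n}.
\end{equation}
Neither the heavy quark masses nor their spins appear in Eqs.~(\ref{final}) and (\ref{res}). The same formulas therefore hold for the $cc$, $bc$ and $bb$ channels, for the other helicities and for the spin$-1/2$ partners.

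The same OPE shows that $\kappa$ cannot be neglected. Through dimension three and for $m_q=0$, the subtracted light quark propagator is proportional to $A\vslash+B+F\uslash$, with
\begin{equation}
A=\frac{6P_{\nu+3}}{\pi^2\tau^3},\qquad B=-\langle\bar qq\rangle_{\rho_N}P_\nu,\qquad F=-n_q\rho_NP_\nu .
\end{equation}
By Eq.~(\ref{Jstatic}) the unprojected correlation function is proportional to
\begin{equation}
(2+\vslash)(A\vslash+B+F\uslash)(2+\vslash)=(5A+4B+2\gamma F)\vslash+3F\uslash+4A+5B+4\gamma F .
\end{equation}
Matching this to $\pslash-\tilde\Sigma_v\uslash+\tilde m$, with $p\simeq Mv$ and $\gamma=1$, gives
\begin{equation}\label{apparent}
\tilde\Sigma_v=M\,\frac{3n_q\rho_NP_\nu}{5A+4B+2F}.
\end{equation}
This grows linearly with $M$, whereas $\Sigma_v$ in Eq.~(\ref{final}) does not. By Eq.~(\ref{degen}), $\kappa$ is then negative and stays finite as $M\to\infty$. The term $F$ responsible for it is the Pauli blocking of the light quark, which changes the strength with which the current creates the baryon.

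\section{The Analysis of the sum rules}

We begin with the bound. The mass in Eq.~(\ref{H}) corresponds, up to scheme differences of order $\alpha_s$ times the cutoff, to the kinetic mass of Ref.~\cite{BSUV}. At a cutoff of $1$~GeV, $m_b=4.57$~GeV \cite{Bordone}. The one-loop slope $-16\alpha_s/9\pi$ lowers this to about $4.4$~GeV at $2$~GeV, a cutoff above the relative momentum of the $bb$ pair. To be conservative we use the still smaller value $\overline m_b(\overline m_b)=4.18$~GeV, so that $m^*\ge8.36$~GeV in the $bb$ channel.

Table \ref{tab1} compares this with the literature. Every entry is below the bound. The smallest deficit, $0.6$~GeV, is more than fifteen times the hyperfine splitting. With the quark masses adopted in Ref.~\cite{ErAzizi}, $m_c=1.67$~GeV and $m_b=4.78$~GeV, its $cc$ and $bc$ results also violate Eq.~(\ref{bound}). However, the charm mass depends too strongly on the cutoff for us to claim an exclusion in those channels.

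\begin{table}[h]
\centering
\begin{tabular}{lccccc}\hline\hline
 & $\Xi^*_{bb}$ \cite{ErAzizi} & $\Xi^*_{bb}$ \cite{ErAzizi} & $\Xi_{bb}$ \cite{Wang} & $\Xi_{bb}$ \cite{AziziEr} & $\Xi_{bb}$ \cite{AziziEr}\\ \hline
$\rho_N/\rho_N^{sat}$ & 1 & 1.5 & 1 & 1 & 1.4\\
published $m^*/m$ & 0.77 & 0.66 & 0.67 & 0.77 & 0.24\\
lower bound & 0.83 & 0.83 & 0.82 & 0.82 & 0.82\\ \hline\hline
\end{tabular}
\caption{Published in-medium masses and the bound (\ref{bound}) for $M=8.36$~GeV. We use $m=10.06$~GeV \cite{ErAzizi} for $\Xi^*_{bb}$ and $m=10.14$~GeV \cite{Wang,Brown} for $\Xi_{bb}$.}
\label{tab1}
\end{table}

For the sum rules we take the inputs of Ref.~\cite{ErAzizi}: $\rho_N^{sat}=(0.11~{\rm GeV})^3$, $\langle\bar qq\rangle_0=-(0.241~{\rm GeV})^3$, $m_0^2=0.8~{\rm GeV}^2$, $\sigma_N=0.059$~GeV, $n_q=3/2$, $\theta_2=0.18$~GeV, $\theta_3=0.031~{\rm GeV}^2$, $g_S=3~{\rm GeV}^2$ and $g_V=-0.33~{\rm GeV}^2$. Two further choices are needed.

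First, we fix $m_q=5.8$~MeV by the Gell-Mann--Oakes--Renner relation, with $f_\pi=92.4$~MeV and $m_\pi=138$~MeV, so that it refers to the same scale as the condensate. This gives $s_q=\sigma_N/2m_q=5.08$, against $8.55$ in Ref.~\cite{ErAzizi}. We neglect $m_q$ in the vacuum part of the $\Xi^*$ sum rule. Second, $\xi=\frac34m_N^2e_2$, where $e_2$ is a moment of the twist-three distribution $e(x)$. The range $-0.030\le e_2\le0.064$ of Ref.~\cite{Gubler} gives $\xi=0.011\pm0.031~{\rm GeV}^2$.

For the strange quark we use $m_s=0.13$~GeV, $\langle\bar ss\rangle_0=0.8\langle\bar qq\rangle_0$, $n_s=0$ and $\theta_2=0.02$~GeV. The other one-nucleon matrix elements are multiplied by $y=0.05$.

The auxiliary parameters are fixed by the usual criteria. The pole contribution ${\rm PC}=S_0(\varepsilon_c)/S_0(\infty)$ should exceed one half, the perturbative term should dominate, and the gap $\varepsilon_c-\Lambda$ should be $0.5$--$0.7$~GeV. These conditions are met for $\nu=3/2$ at $\tau=2.5~{\rm GeV}^{-1}$ and $\varepsilon_c=1.6$~GeV. There the three terms of $S_0$ for $\Xi^*$ are $0.01813$, $0.01335$ and $-0.00438~{\rm GeV}^3$, and $\Lambda=1.034$~GeV. The lattice masses $3.692$ and $10.178$~GeV \cite{Brown} are reproduced with the reasonable values $m_c=1.33$~GeV and $m_b=4.57$~GeV.

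\begin{table}[h]
\centering
\begin{tabular}{lcccccccccccc}\hline\hline
 & $\nu$ & $\tau$ & $\varepsilon_c$ & PC & $\Lambda$ & $w_0$ & $w_1$ & $w_2$ & $\Sigma_S$ & $\Sigma_v$ & $U$ & $\Delta\lambda_+/\lambda_+$\\ \hline
$\Xi^*$ & 3/2 & 2.5 & 1.6 & 0.56 & 1.034 & 0.0236 & $-0.1030$ & 0.1894 & 52 & 25 & 77 & $-0.02$\\
$\Xi^*$ & 3/2 & 2.0 & 1.6 & 0.38 & 1.063 & 0.0169 & $-0.0671$ & 0.1067 & 50 & 15 & 65 & $-0.04$\\
$\Xi^*$ & 3/2 & 3.0 & 1.6 & 0.70 & 1.038 & 0.0350 & $-0.1640$ & 0.3394 & 50 & 44 & 94 & $0.00$\\
$\Xi^*$ & 3/2 & 2.5 & 1.4 & 0.47 & 0.945 & 0.0240 & $-0.1100$ & 0.2094 & 46 & 27 & 72 & $-0.05$\\
$\Xi^*$ & 3/2 & 2.5 & 1.8 & 0.64 & 1.120 & 0.0236 & $-0.0987$ & 0.1765 & 58 & 25 & 82 & $0.00$\\
$\Xi^*$ & 0 & 2.5 & 1.2 & 0.66 & 0.623 & 0.0259 & $-0.1061$ & 0.1846 & 67 & 26 & 93 & $+0.01$\\
$\Omega^*$ & 3/2 & 2.5 & 1.6 & 0.55 & 1.062 & 0.0236 & $-0.1007$ & 0.1833 & 3.8 & $-3.4$ & 0.3 & $0.00$\\ \hline\hline
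\end{tabular}
\caption{Equations (\ref{S})--(\ref{res}) at saturation density. The first row is the central choice. The self-energies and $U$ are in MeV, and the other dimensionful entries are in powers of GeV.}
\label{tab2}
\end{table}

Table \ref{tab2} gives the results, with variations that reach somewhat beyond the working region. The scalar self-energy hardly depends on $\tau$. Replacing the free pair by a bound diquark changes $\Sigma_S$ by $15$~MeV and $\Sigma_v$ by $1$~MeV, so the Coulomb force between the heavy quarks has little effect on the shifts.

The larger uncertainties for $\Xi^*_{QQ'}$ come from the inputs and from the model of the spectrum:
\begin{itemize}
\item Using $s_q=8.55$ raises $\Sigma_S$ by $82$~MeV.
\item Varying $g_S$ from $0.6~{\rm GeV}^2$ to $m_0^2s_q=4.1~{\rm GeV}^2$ changes $\Sigma_S$ by $+57$ to $-26$~MeV.
\item The error of $\xi$ gives $\mp10$~MeV in $\Sigma_S$ and $\pm16$~MeV in $\Sigma_v$.
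\item The twist-two terms of higher dimension, estimated in the appendix, change $\Sigma_v$ by about $-8$~MeV.
\item Table \ref{tab2} gives $\partial\Lambda/\partial\varepsilon_c=0.44$. If the threshold moves together with the pole, both self-energies are multiplied by $1/(1-0.44)=1.8$.
\item For $g_S=m_0^2s_q$, the $s_q$ and $g_S$ terms are a multiple of the chirally odd vacuum terms. They can then be reproduced without any shift by an admixture of the opposite-parity correlation function, as happens for soft pions \cite{Dey,Birse}. Removing both terms lowers $\Sigma_S$ by $49$~MeV.
\end{itemize}
Adding these changes and those in table \ref{tab2} in quadrature, we estimate at saturation density
\begin{equation}\label{result}
\Sigma_S=0.05^{+0.11}_{-0.06}~{\rm GeV},\qquad
\Sigma_v=0.025^{+0.03}_{-0.02}~{\rm GeV},\qquad
U=0.08^{+0.12}_{-0.06}~{\rm GeV}.
\end{equation}
At other densities these values scale with $\rho_N/\rho_N^{sat}$, within the linear approximation. The errors do not include radiative corrections, which are known to be large in static-light sum rules \cite{Neubert}. They also exclude corrections of relative order $\Lambda/M$, about $10\%$, $20\%$ and $40\%$ for $bb$, $bc$ and $cc$, and terms of second order in the density, which we expect to be about $30\%$ at saturation.

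\begin{table}[h]
\centering
\begin{tabular}{lcccccc}\hline\hline
 & $\Xi^*_{cc}$ & $\Xi^*_{bc}$ & $\Xi^*_{bb}$ & $\Omega^*_{cc}$ & $\Omega^*_{bc}$ & $\Omega^*_{bb}$\\ \hline
$\Sigma_S$, Ref.~\cite{ErAzizi} & $-0.63$ & $-1.47$ & $-2.31$ & $\sim0$ & $\sim0$ & $\sim0$\\
$\Sigma_S$, present work & $+0.05$ & $+0.05$ & $+0.05$ & $+0.004$ & $+0.004$ & $+0.004$\\
$\Sigma_v$, Ref.~\cite{ErAzizi} & $+0.67$ & $+1.33$ & $+2.41$ & $+0.11$ & $+0.14$ & $+0.10$\\
$\Sigma_v$, present work & $+0.025$ & $+0.025$ & $+0.025$ & $-0.003$ & $-0.003$ & $-0.003$\\ \hline\hline
\end{tabular}
\caption{Self-energies in GeV at saturation density. The ratios of Ref.~\cite{ErAzizi} have been multiplied by the vacuum masses given there.}
\label{tab3}
\end{table}

Table \ref{tab3} compares our central values with Ref.~\cite{ErAzizi}. The earlier $\Xi^*$ entries show the pattern predicted by Eq.~(\ref{degen}): they are nearly opposite and roughly proportional to the mass. As a check, we evaluate Eq.~(\ref{apparent}) with the parameters of that work, which correspond to $\tau\simeq2~{\rm GeV}^{-1}$, $\varepsilon_c\simeq1.1$~GeV and $s_q=8.55$. Then $A=0.00888$, $B=0.00204$ and $F=-0.00155~{\rm GeV}^3$, so that $\tilde\Sigma_v=0.094M$. This reproduces the sign and the mass dependence of the published values. It is smaller than they are by a factor of two to three, which we have not traced.

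An independent check is provided by lattice QCD. The function $L$ in Eq.~(\ref{fact}) is also the correlation function of a static $\bar Qq$ meson, so $\Xi^*_{QQ'}$ and $\bar D$ have the same shift at leading order in $1/m_Q$. The $\bar DN$ scattering lengths at the physical pion mass are $a_{I=0}=0.425\pm0.163^{+0.129}_{-0.105}$~fm and $a_{I=1}=-0.235\pm0.046^{+0.040}_{-0.007}$~fm \cite{HAL}. Their isospin average is $\bar a=-0.07\pm0.07$~fm. With the reduced mass $\mu_{\bar DN}=0.625$~GeV, the term linear in density is
\begin{equation}
U=-\frac{2\pi\bar a}{\mu_{\bar DN}}\,\rho_N=(5\pm5)~{\rm MeV}\times\frac{\rho_N}{\rho_N^{sat}} .
\end{equation}
This estimate neglects finite-range effects and heavy quark symmetry breaking. It supports a small shift, and lies slightly below the lower end of Eq.~(\ref{result}). The difference suggests that parity mixing absorbs much of the change of the chiral condensate.

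\section{Discussion and outlook}

We have reexamined the doubly heavy spin$-3/2$ baryons in cold nuclear matter. The sum rules used so far cannot separate $\Sigma_S$ from $\Sigma_v$, because a change in the coupling of the current imitates equal and opposite changes of the two. This conclusion is algebraic, and the OPE shows that the additional coupling is present. Independently, NRQCD keeps the in-medium mass above the sum of the heavy quark masses at every density, up to a hyperfine correction for spin $3/2$ that we have only estimated. The $bb$ masses of Refs.~\cite{ErAzizi,Wang,AziziEr} are incompatible with this bound.

The velocity dependence of the pole removes the ambiguity. The resulting central values for the $\Xi^*_{QQ'}$ self-energies are one to two orders of magnitude smaller than the earlier ones, and are common to all heavy flavors at leading order. The masses change by about one percent or less. The $\Omega^*_{QQ'}$ states are almost unaffected, in qualitative agreement with Ref.~\cite{ErAzizi}.

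The numerical results are less firm than the two structural ones. They rely on duality and on an OPE at leading order in $\alpha_s$ and $1/m_Q$. They determine the size of $\Sigma_S$ but do not establish its sign, and they cannot decide whether these baryons bind to nuclei. The sum rules also follow only the centroid of the baryon peak. They do not resolve its width, or effects of the Fermi surface at very small baryon momenta.

The next steps are the radiative corrections to $L$ and a better value of the mixed condensate $g_S$. A lattice calculation of $\Xi_{cc}N$ or $BN$ scattering would test the flavor independence found here. The derivation of Eq.~(\ref{ineq}) uses nothing specific to two heavy quarks, so the same bound can be used to check in-medium calculations for singly and triply heavy baryons.

\section*{Appendix : Spectral densities and condensates}

We use the in-medium decompositions of Ref.~\cite{Cohen}, neglecting light quark mass terms at dimension five. Contracting them with $v$ gives
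\begin{eqnarray}
\langle\bar q\vslash q\rangle&=&\gamma\langle q^\dagger q\rangle,\qquad
\langle\bar q\,iv\cdot D\,q\rangle=m_q\gamma\langle q^\dagger q\rangle,\nonumber\\
\langle\bar q\vslash\, iv\cdot D\,q\rangle&=&\tfrac14m_q\langle\bar qq\rangle+\tfrac13(4\gamma^2-1)\theta_2\rho_N,\nonumber\\
\langle\bar q(iv\cdot D)^2q\rangle&=&\tfrac13(4\gamma^2-1)\langle\bar q(iD_0)^2q\rangle+\tfrac16(\gamma^2-1)\langle\bar qg_s\sigma Gq\rangle,\nonumber\\
\langle\bar q\vslash(iv\cdot D)^2q\rangle&=&(2\gamma^3-\gamma)\langle q^\dagger(iD_0)^2q\rangle+\tfrac16(\gamma^3-\gamma)\langle q^\dagger g_s\sigma Gq\rangle ,
\end{eqnarray}
where the condensates on the right refer to the rest frame of the medium. The traceless combinations are
\begin{equation}
\xi\rho_N=\langle\bar q(iD_0)^2q\rangle+\tfrac18\langle\bar qg_s\sigma Gq\rangle,\qquad
\theta_3\rho_N=\langle q^\dagger(iD_0)^2q\rangle+\tfrac1{12}\langle q^\dagger g_s\sigma Gq\rangle .
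\end{equation}
Substituting them, with $\langle\bar qg_s\sigma Gq\rangle_0=m_0^2\langle\bar qq\rangle_0$, gives Eq.~(\ref{b}).

The power $\tau^{-a}$ is the Laplace transform of $f_a(\varepsilon)=\varepsilon_+^{a-1}/\Gamma(a)$, understood as a distribution for $a\le0$. The spectral density of $\tau^{-\nu}L$ is therefore
\begin{equation}
\rho^{QCD}(\varepsilon,\gamma)=\frac6{\pi^2}f_{\nu+3}+\frac{3m_q}{\pi^2}f_{\nu+2}-\sum_n\frac{(-1)^n}{n!}a_n(\gamma)f_{\nu-n}.
\end{equation}
Equation (\ref{S}) follows from $\int^{\varepsilon_c}d\varepsilon\,f_ae^{-\varepsilon\tau}=\tau^{-a}P_a$ and $\varepsilon f_a=af_{a+1}$. With $x=\tau\varepsilon_c$, all the required functions follow from
\begin{equation}
P_0=1,\qquad P_{1/2}={\rm erf}\sqrt x,\qquad P_{a+1}=P_a-\frac{x^ae^{-x}}{\Gamma(a+1)} .
\end{equation}
At the central point $x=4$, the values for $a=-\frac12,\frac12,\dots,\frac{11}2$ are $1.0005$, $0.9953$, $0.9540$, $0.8438$, $0.6674$, $0.4659$ and $0.2867$.

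Finally, we estimate the omitted twist-two terms, whose weight in $\Sigma_v$ grows with $n$. Let $A_j$ be the $j$th moment of the quark distribution in the nucleon. The twist-two part of $b_n$ is $\frac12A_{n+1}(m_N/2)^nU_{n+1}(\gamma)$, where $U_j$ is a Chebyshev polynomial of the second kind. It contributes
\begin{equation}
\frac{(n+1)(n+2)(n+3)}{6}\,w_nA_{n+1}\Big(\frac{m_N}{2}\Big)^n
\end{equation}
to $\Sigma_v$ at saturation density. Our inputs correspond to $A_1=1.5$, $A_2=0.256$ and $A_3=0.070$. A beta distribution with these moments has $A_4=0.025$ and $A_5=0.011$. With $w_3=-0.209~{\rm GeV}^{-2}$ and $w_4=0.163~{\rm GeV}^{-3}$ from Eq.~(\ref{w}), the next two terms are $-11$ and $+3$~MeV.

\end{document}
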